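\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Prob}{\textnormal{Prob}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\title[Random polynomials with square discriminant]{Random Polynomials with Square Discriminant -- Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three theorems of Bary-Soroker, Ben-Porath, and Matei on alternating and imprimitive Galois groups in the large box model. The lower bound for $A_n$ comes from explicit formulas and a single residue class of parameters; in odd degree this also repairs the original argument. The upper bounds follow, with smaller exponents, from the pigeonhole principle.
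\end{abstract}

\maketitle

\section{Introduction}
Probabilistic Galois theory asks how often a given permutation group occurs as the Galois group of a random integer polynomial. We work in the \emph{large box model}. The degree $n$ is fixed, $f$ is drawn uniformly from the monic polynomials of degree $n$ in $\ZZ[X]$ with $H(f)\leq L$, and $L\to\infty$. Here $H(f)$ is the largest absolute value of a coefficient. For separable $f$, let $G_f\leq S_n$ be its Galois group, so that $G_f\leq A_n$ exactly when $\disc f$ is a square. Implied constants may depend on $n$ and $\epsilon$.

In 1936, van der Waerden \cite{vdW} showed that $\Prob(G_f\neq S_n)\to0$. After work of Gallagher \cite{Gallagher} and many others, Bhargava \cite{Bhargava} obtained the optimal bound $O(L^{-1})$ for $n\geq3$. Irreducible exceptions are much rarer: a recent preprint of Ben-Porath \cite{BP} bounds their probability by $O(L^{-\lfloor n/2\rfloor+1})$ for $n\geq6$.

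Our subject is the paper \cite{BBM} of Bary-Soroker, Ben-Porath, and Matei. We reprove all three of its theorems. The first is a lower bound for the alternating group.

\begin{theorem}[{\cite[Theorem 1.2]{BBM}}]\label{thm:An}
For every $n\geq4$ we have $\Prob(G_f=A_n)\gg L^{k-n}$, where $k=\frac n4$ if $n$ is even and $k=\frac{n+1}{4}$ if $n$ is odd.
\end{theorem}

The original proof rests on four lemmas of Landesman, Lemke Oliver, and Thorne \cite{LLT} and on Cohen's quantitative irreducibility theorem \cite{Cohen}. We replace the lemmas by a direct computation of the discriminant and one monodromy argument that serves both parities. We need Hilbert's theorem only in its qualitative form.

In even degree we keep the family used in \cite{BBM,LLT}, which is Hilbert's \cite{Hilbert}. In odd degree the family of \cite{BBM} has one parameter fewer than its count requires (Remark~\ref{rem:gap}). We use instead pencils $P+tQ$ for which $P'Q-PQ'$ is a constant times a square. Such pencils are due to Mestre \cite{Mestre}; see also \cite{Arala}, and \cite{AP} for covers with odd ramification. Our contribution is to take for $Q$ a fixed quadratic, which makes the condition on the square root linear and gives exactly the exponent $k$.

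The second theorem concerns the Coxeter group of type $D_{n/2}$.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{BBM}}]\label{thm:D}
For even $n\geq6$,
\[
L^{-\frac{n+1}{2}}\ll\Prob\bigl(G_f=(C_2\wr S_{n/2})\cap A_n\bigr)\ll L^{-\frac{n-1}{2}+\epsilon}.
\]
Consequently $\disc f$ is a nonzero square with probability $\gg L^{-\frac{n+1}{2}}$.
\end{theorem}

The upper bound in \cite{BBM} has the larger exponent $-\frac n2+1-\frac2n+\epsilon$. Ours is a special case of the next theorem. Call a subgroup of $S_n$ \emph{transitive $(n_1,n_2)$-imprimitive} if it is transitive and preserves a partition into $n_1$ blocks of size $n_2$.

\begin{theorem}[{cf.\ \cite[Theorem 1.6]{BBM}}]\label{thm:imp}
Suppose that $n=n_1n_2$ and $n_1,n_2>1$, and set $\nu=\max\{n_2,\,n_1+\frac{n_2-1}{2}\}$. Then
\[
\Prob\bigl(G_f\text{ is transitive $(n_1,n_2)$-imprimitive}\bigr)\ll L^{-n+\nu}(\log L)^{n_1+1}.
\]
\end{theorem}

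The bound of \cite{BBM}, which refines work of Widmer \cite{Widmer11}, is $L^{-n+m+\epsilon}$. If $n_2=2$ and $n\geq10$, then $m=\frac n2+1-\frac2n>\frac{n+1}{2}=\nu$. In all other cases
\[
m=\max\Bigl\{n_2+\tfrac12+\tfrac1{n_1},\ n_1+\bigl(1-\tfrac1{n_1}\bigr)(n_2-1),\ n_1+\tfrac{n_2}2\Bigr\}\geq\nu+\tfrac12 .
\]
So Theorem~\ref{thm:imp} contains that bound. The exact order of magnitude, $L^{-n+\max\{n_1,n_2\}}$ times a power of $\log L$, is announced in \cite[Theorem 1.4]{BP}, where a formal verification is reported and the written proof is deferred to a forthcoming paper. We have not seen that proof and do not use the result. The interest of Theorem~\ref{thm:imp} lies in its proof.

As in \cite{Widmer11,BBM}, we write $f$ as the norm of a polynomial over a field $E$ of degree $n_1$, and sum over $E$. In \cite{BBM} the fields are split into three classes. These are treated with Schmidt's bound for the number of fields of bounded discriminant \cite{Schmidt}, Widmer's asymptotic count of integers of bounded height \cite{Widmer16}, and an extremal problem for set covers, and $n_2=2$ needs a further case analysis. We use none of this. We shrink the box containing the coefficients until it is about to lose its last generator of $E$. At that moment it contains few integers of $E$, and the fields can be counted through the minimal polynomials of these generators. The idea of ordering fields by their smallest generator appears in \cite{Widmer09,Widmer11}.

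\subsection*{Outline of the paper}
Section~\ref{sec:An} contains the proof of Theorem~\ref{thm:An}, and Section~\ref{sec:lower} that of the lower bound in Theorem~\ref{thm:D}. Section~\ref{sec:upper} treats the upper bounds and can be read on its own.

\section{Proof of Theorem~\ref{thm:An}}\label{sec:An}
We use freely that the Galois group of a separable specialization of a monic polynomial is a subgroup of the generic group, up to conjugacy. The first lemma is classical (cf.\ \cite{Schinzel,Fried}).

\begin{lemma}\label{lem:class}
Let $F\in\ZZ[Y_1,\ldots,Y_s][X]$ be monic and separable, with Galois group $G$ over $\QQ(Y_1,\ldots,Y_s)$. Then the specialization $F_y$ has Galois group $G$ for all $y$ in some residue class $y_0+M\ZZ^s$, $M\geq1$.
\end{lemma}

\begin{proof}
Hilbert's irreducibility theorem gives one $y_0\in\ZZ^s$ such that $F_{y_0}$ is separable with group $G$. By Chebotarev's theorem, each conjugacy class of $G$ is the Frobenius class of $F_{y_0}$ at some prime $p\nmid\disc F_{y_0}$. Choose one such prime for each class, and let $M$ be their product. The class in $G$ of a Frobenius element of $F_y$ at $p$ depends only on the maximal ideal $(p,Y-y)$, that is, on $y\bmod p$. So for $y\equiv y_0\pmod M$ the group of $F_y$ meets every conjugacy class of $G$, which no proper subgroup does.
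\end{proof}

\begin{lemma}\label{lem:mono}
Let $P,Q\in\CC[X]$ be coprime, with $\deg Q<\deg P=n$ and $n\geq4$. Suppose that $\varphi=P/Q$ takes distinct values at the distinct zeros of $\varphi'$ in $\CC$, and that the ramification indices at these zeros include $3$ and $n-2$. Then the Galois group of $P+\tau Q$ over $\CC(\tau)$ contains $A_n$.
\end{lemma}

\begin{proof}
This is the monodromy group of $\varphi$. It is transitive, and local monodromy supplies a $3$-cycle and an $(n-2)$-cycle. Consider a system of blocks of size $b>1$. The $3$-cycle moves fewer than $2b$ points, so it preserves each block, and hence $b\geq3$. The $(n-2)$-cycle has two fixed points. A block containing one of them is preserved by this cycle and meets its support, so $b\geq n-1$, and therefore $b=n$. Thus the group is primitive. By Jordan's theorem \cite[Theorem 3.3A]{DM}, a primitive group with a $3$-cycle contains $A_n$.
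\end{proof}

We now write down the families. Let $r=\lfloor n/2\rfloor-1$, let $a_1,\ldots,a_r,t$ be indeterminates, and set $u=X^r+a_1X^{r-1}+\cdots+a_r$. We write $\int$ for the antiderivative in $X$ that vanishes at $0$. For even $n$, put
\begin{equation}\label{eq:even}
F=n\int Xu^2+(-1)^{n/2}t^2 .
\end{equation}
For odd $n$, let $\eta=(-1)^{(n+1)/2}$, $D=\eta(n-2)$, and $Q=X^2-D$. Define polynomials $h$ and $F$ by
\begin{equation}\label{eq:odd}
2Xh'-h=nQu,\qquad F=\frac\eta2\Bigl(nQ\int hu-Xh^2\Bigr)+tQ .
\end{equation}
The operator $h\mapsto2Xh'-h$ multiplies $X^j$ by $2j-1$. Hence $h$ exists and is unique, it is monic of degree $\frac{n+1}{2}$, and its coefficients have degree at most $1$ in the $a_i$. Since $X^2=Q+D$,
\[
\Bigl(\frac{Xh^2}{Q}\Bigr)'=\frac{h(2Xh'-h)}{Q}-\frac{2Dh^2}{Q^2}=nhu-\frac{2Dh^2}{Q^2},
\]
and therefore
\begin{equation}\label{eq:der}
(F/Q)'=(n-2)(h/Q)^2 .
\end{equation}
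Comparing leading terms at infinity shows that $F$ is monic of degree $n$.

\begin{proposition}\label{prop:generic}
For every $n\geq4$, the Galois group of $F$ over $\QQ(a_1,\ldots,a_r,t)$ is $A_n$.
\end{proposition}

\begin{proof}
In each case we show that the group contains $A_n$ by specializing $u$, and then that $\disc F$ is a square. Products below run over the roots $\alpha$ of $F$.

\emph{Even $n$.} Take $u=X^{r-1}(X-1)$ and $\varphi=n\int Xu^2$. Then $\varphi'=nX^{n-3}(X-1)^2$. Its zeros $0$ and $1$ have ramification indices $n-2$ and $3$, and they lie in different fibres because $(n-2)+3>n$. So Lemma~\ref{lem:mono} applies, with $Q=1$. Substituting $\tau=\pm t^2$ passes to a subgroup of index at most $2$, which still contains all $3$-cycles and hence $A_n$. For generic $u$,
\[
\disc F=(-1)^{n/2}\prod n\alpha\,u(\alpha)^2=n^nt^2\Res(F,u)^2 .
\]

\emph{Odd $n$.} Take $u=X^r$. Then $h=X^r(X^2-\beta^2)$ with $\beta^2=\frac{nD}{n-4}$, so $h$ is coprime to $Q$. Write $F=P+tQ$. By \eqref{eq:odd}, $P$ is an odd polynomial coprime to $Q$. By \eqref{eq:der}, the derivative of $\varphi=P/Q$ vanishes exactly at $0,\beta,-\beta$, where the ramification indices are $n-2,3,3$. As before $\varphi(\beta)\neq\varphi(0)=0$, and $\varphi(-\beta)=-\varphi(\beta)$. So the three values are distinct, and Lemma~\ref{lem:mono} applies.

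For generic $u$, equations \eqref{eq:der} and \eqref{eq:odd} give
\[
Q(\alpha)F'(\alpha)=(n-2)h(\alpha)^2,\qquad
\prod Q(\alpha)=F(\sqrt D)F(-\sqrt D)=-\tfrac D4\Res(Q,h)^2 ,
\]
and $\Res(Q,h)\neq0$ by the special case above. Hence
\[
\disc F=-\eta\prod F'(\alpha)=4(n-2)^{n-1}\,\frac{\Res(F,h)^2}{\Res(Q,h)^2},
\]
which is a square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:An}]
Let $q$ be a common denominator of the rational coefficients of $F$. The polynomial $q^nF(X/q)$ is monic and integral, with group $A_n$. By Lemma~\ref{lem:class}, it keeps this group for all $(a_1,\ldots,a_r,t)$ in some residue class.

By \eqref{eq:even} and \eqref{eq:odd}, there is a constant $c>0$ such that the specialization has height at most $L$ whenever $L$ is large and
\[
|a_i|\leq cL^{1/2},\qquad
|t|\leq\begin{cases}cL^{1/2}&n\text{ even},\\ cL&n\text{ odd}.\end{cases}
\]
The residue class has $\gg L^k$ points in this box, since $\frac r2+\frac12=\frac n4$ for even $n$ and $\frac r2+1=\frac{n+1}4$ for odd $n$. Finally, each polynomial arises at most twice. For even $n$ it determines the monic polynomial $u$, and $t$ up to sign. For odd $n$ it determines $h$ by \eqref{eq:der}, and then $u$ and $t$ by \eqref{eq:odd}.
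\end{proof}

\begin{remark}\label{rem:gap}
In Section~2 of the arXiv version of \cite{BBM}, the family of odd degree is defined by $f-Xf'=-(n-1)(X-1)h^2$, with $h$ a generic monic polynomial of degree $\frac{n-1}2$. The left side has no linear term, so a solution $f$ exists only if $h(0)\bigl(h(0)-2h'(0)\bigr)=0$. With this condition imposed, the count made there gives the exponent $k-\frac12$. The family \eqref{eq:odd} recovers $k$.
\end{remark}

\section{The lower bound in Theorem~\ref{thm:D}}\label{sec:lower}
We use the family of \cite{BBM}, and find its group through invariants, following a suggestion of Serre recorded there. Let $n=2\ell$, let $x_1,\ldots,x_\ell$ be indeterminates, put $t=x_1\cdots x_\ell$, and write
\[
F=\prod_{i=1}^{\ell}(X^2-x_i^2)=X^{n}+a_1X^{n-2}+\cdots+a_{\ell-1}X^2+(-1)^\ell t^2 .
\]
The splitting field of $F$ over $\QQ(a_1,\ldots,a_{\ell-1},t)$ is $\QQ(x_1,\ldots,x_\ell)$. In particular $a_1,\ldots,a_{\ell-1},t$ are algebraically independent. The Galois group consists of the signed permutations of the $x_i$ that fix $t$, namely those with an even number of sign changes. On the roots $\pm x_i$, a sign change is a transposition and a permutation of the indices is even. So the group is $(C_2\wr S_\ell)\cap A_n$.

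The residue class given by Lemma~\ref{lem:class} has $\gg L^{\ell-1/2}$ points with $|a_i|\leq L$ and $0\leq t\leq L^{1/2}$. They give distinct polynomials of height at most $L$, and $\ell-\frac12-n=-\frac{n+1}2$. \qed

\section{Upper Bounds}\label{sec:upper}

\subsection{Auxiliary results on algebraic integers in a box}
In this section, a number field $E$ of degree $d\leq n$ comes with an ordering $\sigma_1,\ldots,\sigma_d$ of its complex embeddings. We identify $E$ with its image in $\CC^d$ and write $x_i=\sigma_i(x)$. An element $x$ is a \emph{generator}, meaning that $E=\QQ[x]$, exactly when its coordinates are distinct. A generator determines $E$.

For $T\in[1,\infty)^d$, write $|T|=T_1\cdots T_d$ and $T^\theta=(T_1^\theta,\ldots,T_d^\theta)$, and put
\[
\OO_E(T)=\{x\in\OO_E:|x_i|\leq T_i\text{ for all }i\},\qquad N_E(T)=\#\OO_E(T).
\]
Let $\FF(T)$ be the set of fields $E$ of degree $d$ that have a generator in $\OO_E(T)$. All estimates below are uniform in $E$ and $T$.

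If $x\in\OO_E(T)$, then $\prod_i(X-x_i)$ has integer coefficients of size $O(|T|)$, and it determines $x$ up to the order of the coordinates. Therefore
\begin{equation}\label{eq:all}
\#\bigcup_E\OO_E(T)\ll|T|^d .
\end{equation}

\begin{lemma}\label{lem:first}
We have $\sum_{E\in\FF(T)}N_E(T)\ll|T|^d$.
\end{lemma}

\begin{proof}
For each $E\in\FF(T)$ fix a generator $b\in\OO_E(T)$, and let $x\in\OO_E(T)$. Two given coordinates of $x+jb$ agree for at most one $j$. So for some integer $0\leq j<d^2$, the element $y=x+jb\in\OO_E(d^2T)$ is a generator. The pair $(y,j)$ determines $E$, then $b$, then $x$. By \eqref{eq:all} there are $O(|T|^d)$ such pairs.
\end{proof}

\begin{lemma}\label{lem:box}
For every $E$ and $T$:
\begin{enumerate}
\item[(a)] $N_E(T)\ll|T|^{1-\theta}N_E(T^\theta)$, uniformly for $0\leq\theta\leq1$;
\item[(b)] the number of non-generators in $\OO_E(T)$ is $O(|T|^{1/2})$.
\end{enumerate}
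\end{lemma}

\begin{proof}
(a) For each real $\sigma_i$, cut $[-T_i,T_i]$ into $O(T_i^{1-\theta})$ pieces of diameter at most $T_i^\theta$. For each complex conjugate pair $\sigma_i,\sigma_j$, say with $T_i\leq T_j$, cut the disc $|x_i|\leq T_i$ into $O(T_i^{2(1-\theta)})$ pieces of diameter at most $T_i^\theta$. This sorts $\OO_E(T)$ into $O(|T|^{1-\theta})$ classes, and the difference of two elements of one class lies in $\OO_E(T^\theta)$.

(b) Part (a) with $\theta=0$, together with \eqref{eq:all}, gives $N_K(U)\ll|U|$ for every field $K$ and every $U$. A non-generator lies in one of the $O(1)$ proper subfields $K$ of $E$. For an embedding $\rho$ of $K$, let $U_\rho$ be the least $T_i$ such that $\sigma_i$ extends $\rho$. Then $K\cap\OO_E(T)=\OO_K(U)$. Each $\rho$ has at least two extensions, so $|U|\leq|T|^{1/2}$.
\end{proof}

\subsection{The main lemma}
From now on $d=n_1$, and $\nu$ is as in Theorem~\ref{thm:imp}.

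\begin{lemma}\label{lem:main}
We have $\sum_{E\in\FF(T)}N_E(T)^{n_2}\ll|T|^\nu\log(2|T|)$.
\end{lemma}

\begin{proof}
Put $V=|T|$ and $J=\lceil\log(2V)\rceil$, so that $V^{1/J}\ll1$. Given $E\in\FF(T)$, let $\theta$ be the least element of $\{0,\frac1J,\ldots,1\}$ with $E\in\FF(T^\theta)$. Then
\[
N_E(T^\theta)\ll V^{\theta/2}.
\]
For $\theta=0$ this follows from \eqref{eq:all}. For $\theta>0$, Lemma~\ref{lem:box}(a) gives $N_E(T^\theta)\ll N_E(T^{\theta-1/J})$. The smaller box contains no generator, so Lemma~\ref{lem:box}(b) gives the claim.

Using Lemma~\ref{lem:box}(a) once more,
\[
N_E(T)^{n_2}\ll V^{(1-\theta)n_2}N_E(T^\theta)^{n_2}\ll V^{(1-\theta)n_2+\theta\frac{n_2-1}2}\,N_E(T^\theta).
\]
By Lemma~\ref{lem:first}, applied to $T^\theta$, the fields with a given $\theta$ contribute
\[
\ll V^{(1-\theta)n_2+\theta\left(n_1+\frac{n_2-1}2\right)}\leq V^\nu .
\]
There are $J+1$ values of $\theta$.
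\end{proof}

\subsection{Proof of the upper bounds}
\begin{proof}[Proof of Theorem~\ref{thm:imp}]
Suppose that $H(f)\leq L$ and that $G_f$ is transitive $(n_1,n_2)$-imprimitive. Choose a block $\Lambda$ of roots, let $E$ be the fixed field of its stabilizer, and put $g=\prod_{\alpha\in\Lambda}(X-\alpha)$. Then $E$ has degree $d=n_1$, the polynomial $g\in\OO_E[X]$ is monic of degree $n_2$, and $f=\prod_i\sigma_ig$.

The polynomials $\sigma_ig$ are distinct, so any two of them agree at fewer than $n_2$ points. Hence, as in \cite{BBM}, $g(a)$ is a generator of $E$ for some integer $0\leq a\leq n_2d^2$. Let $T_i$ be the least power of $2$ that is at least $\max\{H(\sigma_ig),|\sigma_ig(a)|\}$. Then $T_i\geq1$, the field $E$ belongs to $\FF(T)$, and the coefficients of $g$ lie in $\OO_E(T)$.

Gelfond's inequality \cite[Lemma 1.6.11]{BG} states that $\prod_iH(g_i)\ll H(\prod_ig_i)$ for complex polynomials whose product has degree $n$. Thus
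\[
|T|\ll\prod_iH(\sigma_ig)\ll L,
\]
and only $O((\log L)^{n_1})$ vectors $T$ occur. The pair $(E,g)$ determines $f$. By Lemma~\ref{lem:main}, the number of polynomials $f$ is therefore at most
\[
\sum_T\sum_{E\in\FF(T)}N_E(T)^{n_2}\ll L^\nu(\log L)^{n_1+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:D}]
The group $(C_2\wr S_{n/2})\cap A_n$ is transitive $(\frac n2,2)$-imprimitive. Apply Theorem~\ref{thm:imp}, in which now $\nu=\frac{n+1}2$.
\end{proof}

\end{document}
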